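# DUALITY OF MULTIPLE CHERN-SIMONS FIELDS WITH MATTER ON A RIEMANN SURFACE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chern-Simons theories with coefficient matrices $K$ and $K^{-1}$ are shown to be dual in the presence of non-relativistic matter. On a surface of genus $g$, the zero-energy states with particle numbers $Q_I$ and fluxes $F_I$ in one theory are paired non-degenerately with those with particle numbers $F_I$ and fluxes $Q_I$ in the other, provided $Q_I+F_I\ge g$. This bound is sharp. The result holds for every invertible symmetric rational $K$, with a shift of cohomological degree if $K$ is not positive. The pairing is explicit, and exchanges annihilation of a particle with insertion of a flux. The vacuum degeneracy $\det K$ is extended to states with particles, and the relation to the effective theory with one gauge field is determined for all $K$.

## 1. Introduction

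Particles coupled to several abelian Chern-Simons fields obey matrix statistics, governed by the inverse of the coefficient matrix $K$ [1]. On a surface with handles the Wilson lines are dynamical, and the wave functions have several components [2].

Wesolowski, Hosotani and Ho [3] analysed this theory on a torus. For integer $K$ they found $|\det K|$ vacua, and in two examples they compared them with the vacua of an effective theory with a single field. They also noticed that Wilson lines and large gauge transformations exchange their algebras under $K\to K^{-1}$, and suggested that the two theories are dual.

For integer $K$, the theory with coefficient $K^{-1}$ describes Halperin's multilayer states [4]. These have been studied rigorously by Burban and Klevtsov on a torus [5], and by Klevtsov and Zvonkine for one layer in any genus [6]. Abad Aldonza and Dupont treated several layers when $K-1$ is non-negative [7]. The Chern classes and monodromies of states with pinned quasi-holes have been found more recently [8].

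The inversion of $K$ has also appeared in the thermodynamics of exclusion statistics and in the counting of edge states [9]. On a sphere, where there are no Wilson lines, it reduces to Hermite's reciprocity for symmetric polynomials, which underlies the counting of quasi-hole states [10]. In supersymmetric theories mirror symmetry is formally a Fourier transform [11], and Bullimore and Ferrari have matched the Hilbert spaces on a Riemann surface for two basic mirror pairs [12]. We know of no earlier proof of a duality between the many-particle spaces of the theories $K$ and $K^{-1}$ in positive genus.

In this paper we prove such a duality. Let $\mathcal H^0(K;Q,F)$ be the space of zero-energy states with particle numbers $Q_I$ and fluxes $F_I$, and let $\mathcal H^i$ be the associated higher cohomology. If $K$ has $n_-$ negative eigenvalues, we obtain

$$
\mathcal H^i(K;Q,F)\;\cong\;\mathcal H^{\,gn_--i}(K^{-1};F,Q)^*
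\qquad\text{whenever } Q_I+F_I\ge g \text{ for all } I. \tag{1.1}
$$

The vacua of [3] are the case $g=1$, $Q=0$ of the left-hand side. On a torus the condition excludes only species having neither particles nor flux.

In Section 2 we define the spaces in (1.1). In Section 3 we compute the Fourier transform of the vacuum, and in Section 4 that of the matter sector. The two are combined in Section 5 to prove the duality. Section 6 gives the degeneracy and describes what happens below the bound. Examples are worked out in Section 7, the effective theory is treated in Section 8, and Section 9 concludes.

## 2. Matrix statistics on a Riemann surface

Let $\Sigma$ be a compact Riemann surface of genus $g$, and let $K$ be an invertible symmetric $M\times M$ matrix with rational entries. We write $\alpha=K^{-1}$ and consider

$$
\mathcal L=\frac1{4\pi}\sum_{IJ}K_{IJ}\,a^I\varepsilon\partial a^J
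+\sum_I\Big\{i\psi_I^\dagger D_0^I\psi_I-\frac1{2m_I}\big|(D_1^I+iD_2^I)\psi_I\big|^2\Big\}. \tag{2.1}
$$

Here $D^I=\partial+ia^I+iA^I$, the $\psi_I$ are bosonic, and the $A^I$ are external magnetic fields. This is the first matter coupling of [3], with a Pauli term added to bring the kinetic energy to self-dual form [13]. Reversing the orientation amounts to $K\to-K$, so we lose nothing by choosing it to suit the signs below.

Once the Gauss law is solved, the gauge fields have two effects [2, 3]. First, the particles acquire statistics phases $\pi\alpha_{IJ}$. Secondly, the wave function takes values in a representation of the Wilson lines. These are labelled by the lattice $\Gamma=\mathbb Z^M\otimes H_1(\Sigma,\mathbb Z)$ and obey

$$
W(\gamma)W(\gamma')=e^{-2\pi i\,\omega(\gamma,\gamma')}\,W(\gamma')W(\gamma),\qquad
\omega(v\otimes c,\,v'\otimes c')=(v^t\alpha v')\,(c\cdot c'). \tag{2.2}
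$$

Set

$$
\Lambda=\mathbb Z^M\cap K\mathbb Z^M,\qquad r=[\mathbb Z^M:\Lambda]. \tag{2.3}
$$

The centre of (2.2) is generated by $\Gamma_0=\Lambda\otimes H_1(\Sigma,\mathbb Z)$. By the finite Stone-von Neumann theorem, an irreducible unitary representation has dimension $r^g$ and is fixed by the eigenvalues of the centre, the vacuum angles. For integer $K$ one has $r=|\det K|$. For non-integer $K$ there are in addition gauge copies, on which the Hamiltonian does not act. We omit them, as in [14].

Let $J=\mathrm{Pic}^0\Sigma$ and $\mathbf J=J^M=(\Gamma\otimes\mathbb R)/\Gamma$, of complex dimension $n=Mg$. The form $\omega$ is a constant $(1,1)$-form on $\mathbf J$. Its class is $\theta_\alpha=\sum\alpha_{IJ}\theta_{IJ}$, where $\theta_{II}$ is the theta class of the $I$-th factor and $\theta_{IJ}=\theta_{JI}$ are the mixed classes. It has $\nu=gn_-$ negative eigenvalues, and

$$
\int_{\mathbf J}e^{\theta_\alpha}=(\det\alpha)^g. \tag{2.4}
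$$

Tensor an irreducible representation of (2.2) with the line bundle of curvature $\omega$ on $\Gamma\otimes\mathbb R$. The projective phases of the $W$'s and of the magnetic translations cancel, so that we may divide by $\Gamma$. The result is an irreducible, projectively flat, hermitian holomorphic bundle $\mathcal V$ on $\mathbf J$, with

$$
\mathrm{ch}\,\mathcal V=r^g\,e^{\theta_\alpha}. \tag{2.5}
$$

Conversely, every irreducible hermitian bundle with scalar curvature form $\omega$ arises in this way from its holonomy. We call $\mathcal V$ a vacuum bundle of the theory $K$.

We now add $Q_I\ge0$ particles of each kind. Fix a point $o\in\Sigma$. The configuration space is $X_Q=\prod_I\mathrm{Sym}^{Q_I}\Sigma$, and the Abel map $u:X_Q\to\mathbf J$ sends the divisor $D_I$ to $\mathcal O(D_I-Q_Io)$. Let $x_I$ be the divisor on which a particle of kind $I$ sits at $o$. For integers $F_I\ge0$ put $\mathcal O(F)=\mathcal O(\sum F_Ix_I)$ and

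$$
\mathcal E=\mathcal O(F)\otimes u^*\mathcal V,\qquad
\mathcal H^i(K;Q,F)=H^i(X_Q,\mathcal E). \tag{2.6}
$$

To see that sections of $\mathcal E$ are the wave functions of (2.1), recall the classes of the divisors on which two particles meet [15]:

$$
\tfrac12\Delta_{II}=(Q_I+g-1)x_I-\theta_{II},\qquad
\Delta_{IJ}=Q_Jx_I+Q_Ix_J-2\theta_{IJ}.
$$

Hence

$$
\frac{c_1(\mathcal E)}{r^g}+\frac12\sum_I\alpha_{II}\Delta_{II}+\sum_{I<J}\alpha_{IJ}\Delta_{IJ}=\sum_IB_Ix_I ,
$$

$$
B_I=F_I+\sum_J\alpha_{IJ}Q_J+(g-1)\alpha_{II}. \tag{2.7}
$$

Apply the $\partial\bar\partial$-lemma on the product of copies of $\Sigma$ that covers $X_Q$. It allows us to rescale the metric of $\mathcal E$ by a function behaving as $\prod|z_a-z_b|^{2\alpha_{ab}}$, so that the curvature away from the diagonals is exactly that of external fields with fluxes $B_I$. Here $\alpha_{ab}$ is the entry of $\alpha$ for the species of particles $a$ and $b$. In a unitary gauge the sections then have statistics $\pi\alpha_{IJ}$ and Wilson lines (2.2).

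Thus $\mathcal H^0$ consists of the zero-energy states which behave as $\prod(z_a-z_b)^{\alpha_{ab}}$ times a regular function. As in [5–7], this boundary condition is part of the definition of the model. The higher $\mathcal H^i$ are the additional ground states of its supersymmetric version [12].

For $g=1$ and $B_I=0$, Eq. (2.7) is the constraint on physical states in [3], with $F_I=\Phi_I/2\pi$. That constraint is invariant under $K\to K^{-1}$, $Q\leftrightarrow F$.

## 3. The vacuum structure and its Fourier transform

Let $\mathcal N$ be the universal line bundle on $\Sigma\times J$, trivial on $o\times J$. Let $\mathcal P$ be the symmetric Poincaré bundle on $J\times J$ whose pull-back by the Abel map of $\Sigma$ is $\mathcal N$. The same letter denotes the product of $M$ copies on $\mathbf J\times\mathbf J$. Define

$$
\Phi_\pm(\,\cdot\,)=R\,\mathrm{pr}_{2*}\big(\mathrm{pr}_1^*(\,\cdot\,)\otimes\mathcal P^{\pm1}\big). \tag{3.1}
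$$

We work with bounded complexes of coherent sheaves. Tensor products and duals are derived, and $[k]$ shifts the degree. The two transforms differ by the reflection of $\mathbf J$.

We need three results of Mukai [16], valid on any abelian variety.

(i) The transform is an equivalence of derived categories.

(ii) For an isogeny $f$ with dual $\hat f$, one has $\Phi_+f_*=\hat f^*\Phi_+$.

(iii) Let $L$ be a non-degenerate line bundle whose curvature has $\nu$ negative eigenvalues. Then $\Phi_+(L)=\hat L[-\nu]$ for a vector bundle $\hat L$. The pull-back of $\hat L$ by the isogeny $\phi_L$ defined by $c_1(L)$ is a sum of copies of $L^{-1}$.

Choose a maximal sublattice $\Gamma_1\subset\Gamma$ on which the $W$'s commute. An irreducible representation of (2.2) is induced from a character of $\Gamma_1$. Therefore $\mathcal V=f_*L$, where $f:(\Gamma\otimes\mathbb R)/\Gamma_1\to\mathbf J$ and $c_1(L)=f^*\theta_\alpha$. By (ii) and (iii),

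$$
\Phi_-(\mathcal V)=\mathcal V'^{\,\vee}[-\nu] \tag{3.2}
$$

for a vector bundle $\mathcal V'$, which becomes a sum of copies of one line bundle on a finite cover of $\mathbf J$. Since $\phi_L=\hat f\alpha f$, its first Chern class per unit rank corresponds to $f\phi_L^{-1}\hat f=\alpha^{-1}$. It is therefore $\theta_K$.

Averaging over the covering group gives $\mathcal V'$ a hermitian metric with constant scalar curvature form. Holomorphic endomorphisms of $\mathcal V$ are parallel, hence scalar, and by (i) those of $\mathcal V'$ are scalar too. So $\mathcal V'$ is irreducible.

In summary, $\mathcal V'$ is a vacuum bundle of the theory $K^{-1}$. Its Wilson lines obey (2.2) with $K$ in place of $\alpha$, which is the algebra of the large gauge transformations in [3]. From now on the vacuum angles of the theory $K^{-1}$ are those fixed by (3.2). The use of this transform for quantum Hall states goes back to [17]; see also [5].

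The isomorphism (3.2) is given by a class

$$
\Theta\in H^\nu\big(\mathbf J\times\mathbf J,\ (\mathcal V\boxtimes\mathcal V')\otimes\mathcal P^{-1}\big)
=\mathrm{Hom}\big(\mathcal V'^{\,\vee}[-\nu],\,\Phi_-\mathcal V\big). \tag{3.3}
$$

This space is one-dimensional, so that $\Theta$ is unique up to a constant.

## 4. Particles and fluxes

In this section there is one species, and we drop the index $I$. The matter sector is described by the complex on $J$

$$
G_{Q,F}=Ru_*\,\mathcal O_{X_Q}(F). \tag{4.1}
$$

We shall compare its transform $\hat G_{Q,F}=\Phi_+(G_{Q,F})$ with $G_{F,Q}$.

Consider the universal divisor $\mathcal D\subset\Sigma\times X_F$. Restricting to $o\times X_F$ and to the copies of $\Sigma$, one finds

$$
\mathcal O(\mathcal D)=(1\times u)^*\mathcal N(Fo)\otimes\mathcal O_{X_F}(1).
$$

Let $s(z;w)$ be its canonical section, which vanishes when $z$ is one of the points $w_1,\dots,w_F$. Since $\mathcal P$ is bilinear, the symmetric product

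$$
\sigma(z,w)=\prod_{i=1}^Q s(z_i;w)\ \in\
H^0\big(X_Q\times X_F,\ (\mathcal O(F)\boxtimes\mathcal O(Q))\otimes(u\times u)^*\mathcal P\big) \tag{4.2}
$$

is well defined. Locally it is $\prod_{i,j}(z_i-w_j)$. By the projection formula the space in (4.2) equals $H^0(J,\hat G_{Q,F}\otimes G_{F,Q})$. So $\sigma$ is a morphism

$$
\sigma:\ \hat G_{Q,F}^{\,\vee}\longrightarrow G_{F,Q}. \tag{4.3}
$$

We compute both sides from one complex. Fix $b\ge2g$, and let $E^0$ and $E^1$ be the direct images on $J$ of $\mathcal N((F+b)o)$ and of its restriction to the divisor $b\,o$. They are vector bundles of ranks

$$
e=F+b+1-g\qquad\text{and}\qquad b .
$$

Restriction defines the Picard complex $E_F=[E^0\to E^1]$, in degrees $0$ and $1$. It represents the derived direct image of $\mathcal N(Fo)$.

First consider $\hat G_{Q,F}$, the derived direct image of $\mathcal O(F)\otimes(u\times1)^*\mathcal P$ from $X_Q\times J$. The pull-back of this bundle to $\Sigma^Q\times J$ is the product of $Q$ copies of $\mathcal N(Fo)$, with the permutation action. The Künneth formula gives $E_F^{\otimes Q}$, and taking invariants gives

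$$
\hat G_{Q,F}=\mathrm{Sym}^QE_F,\qquad
(\mathrm{Sym}^QE_F)^j=\mathrm{Sym}^{Q-j}E^0\otimes\wedge^jE^1 . \tag{4.4}
$$

Secondly consider $G_{F,Q}$. The bundle $\pi:\mathbb P(E^0)\to J$ of lines in $E^0$ is $X_{F+b}$. Adding $b\,o$ embeds $X_F$ in it as the zero scheme of $\mathcal O(-1)\to\pi^*E^1$, and $\mathcal O(-1)\to\pi^*E^0$ restricts there to the section $s$. The codimension is $b$, the rank of $E^1$. Therefore $\mathcal O_{X_F}(Q)$ has a Koszul resolution with terms

$$
\pi^*\!\wedge^jE^{1\vee}\otimes\mathcal O(Q-j)\quad\text{in degree }-j,\qquad 0\le j\le b. \tag{4.5}
$$

The terms with $j\le Q$ form a subcomplex. They have no higher direct images, and their direct images are $\wedge^jE^{1\vee}\otimes\mathrm{Sym}^{Q-j}E^{0\vee}$, with the differential given by contraction with $E^0\to E^1$. This is the dual of (4.4).

We thus have a morphism $\hat G_{Q,F}^{\,\vee}\to G_{F,Q}$. Its adjoint on $X_F$ is evaluation on $s^{\otimes Q}$, which the Künneth formula identifies with $\prod_is(z_i;w)$. Hence it is the morphism (4.3).

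The terms with $Q<j<Q+e$ have no direct images at all. There are further terms only if $Q+e\le b$, that is, only if

$$
m\equiv g-1-Q-F\ge0 .
$$

For these put $j=b-k$, with $0\le k\le m$. Relative Serre duality shows that the only direct image is

$$
\wedge^{b-k}E^{1\vee}\otimes R^{e-1}\pi_*\mathcal O(-e-m+k)
=\wedge^kE^1\otimes\mathrm{Sym}^{m-k}E^0\otimes\det E_F ,
$$

where $\det E_F=\det E^0\otimes\det E^{1\vee}$. It sits in total degree $-j+e-1=k+F-g$. These terms, with their differentials, form the complex (4.4) with $m$ in place of $Q$, twisted and shifted.

In summary,

$$
\sigma:\ \hat G_{Q,F}^{\,\vee}\xrightarrow{\ \sim\ }G_{F,Q}\qquad\text{if } Q+F\ge g, \tag{4.6}
$$

$$
\mathrm{Cone}(\sigma)=\hat G_{m,F}\otimes\det E_F\,[g-F]\qquad\text{if } Q+F<g. \tag{4.7}
$$

The two computations separately are familiar. Eq. (4.4) is a family version of Macdonald's formula [15], and the direct image of (4.5) is an instance of Jiang's generalized Serre theorem [18]. Related resolutions appear in [19]. What we use is that the section (4.2) identifies the two answers.

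## 5. The correspondence between $K$ and $K^{-1}$

We return to $M$ species. Let $\mathbf G$, $\hat{\mathbf G}$, $\mathbf G'$ and $\sigma$ be the external products over $I$ of $G_{Q_I,F_I}$, $\hat G_{Q_I,F_I}$, $G_{F_I,Q_I}$ and the sections (4.2). By the projection formula,

$$
\mathcal H^i(K;Q,F)=H^i(\mathbf J,\mathbf G\otimes\mathcal V),\qquad
\mathcal H^i(K^{-1};F,Q)=H^i(\mathbf J,\mathbf G'\otimes\mathcal V'). \tag{5.1}
$$

The section $\sigma$ carries a factor $\mathcal P$, and $\Theta$ carries a factor $\mathcal P^{-1}$. These cancel in the product

$$
\Omega(z,w)=\Theta\big(u(z),u(w)\big)\,\sigma(z,w)\ \in\
\bigoplus_i\mathcal H^i(K;Q,F)\otimes\mathcal H^{\nu-i}(K^{-1};F,Q). \tag{5.2}
$$

So $\Omega$ is a state of the theory $K$ in the variables $z$, and a state of the theory $K^{-1}$ in the variables $w$. Pairings defined by a divisor in this way are modelled on strange duality [20]. We now show that $\Omega$ is non-degenerate.

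Put $T=\Phi_-(\mathcal V)$ and consider on $\mathbf J\times\mathbf J$ the complex

$$
\mathcal C=\mathrm{pr}_1^*\mathcal V\otimes\mathrm{pr}_2^*\hat{\mathbf G}\otimes\mathcal P^{-1}.
$$

We compute its cohomology in two ways. Integrating first over the first factor gives an isomorphism

$$
H^{n+i}(\mathbf J,\hat{\mathbf G}\otimes T)\xrightarrow{\ \sim\ }H^{n+i}(\mathbf J\times\mathbf J,\mathcal C), \tag{5.3}
$$

which is pull-back followed by multiplication by $\Theta$.

To integrate first over the second factor, note that $\mathbf J$ has trivial canonical bundle. The left adjoint of $\Phi_+$ is therefore

$$
\Psi(\,\cdot\,)=R\,\mathrm{pr}_{1*}\big(\mathrm{pr}_2^*(\,\cdot\,)\otimes\mathcal P^{-1}\big)[n].
$$

The adjunction map $\Psi(\hat{\mathbf G})\to\mathbf G$ applies the evaluation morphism $\epsilon:\mathrm{pr}_2^*\hat{\mathbf G}\to\mathrm{pr}_1^*\mathbf G\otimes\mathcal P$ and then integrates over the second factor. It is an isomorphism because $\Phi_+$ is an equivalence. Hence

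$$
H^{n+i}(\mathbf J\times\mathbf J,\mathcal C)=H^i(\mathbf J,\Psi(\hat{\mathbf G})\otimes\mathcal V)
\xrightarrow{\ \sim\ }\mathcal H^i(K;Q,F). \tag{5.4}
$$

The composite of (5.3) and (5.4) multiplies by $\Theta\epsilon$ and integrates over the second factor. By (3.2) and Serre duality, its source is the dual of $H^{\nu-i}(\mathbf J,\hat{\mathbf G}^\vee\otimes\mathcal V')$. So $\Theta\epsilon$ is a non-degenerate tensor, and for all $Q$ and $F$ it gives

$$
\mathcal H^i(K;Q,F)^*\ \cong\ H^{\nu-i}(\mathbf J,\hat{\mathbf G}^\vee\otimes\mathcal V'). \tag{5.5}
$$

Finally apply the morphism $\sigma:\hat{\mathbf G}^\vee\to\mathbf G'$ to the right-hand side. By the definition (4.3), this turns $\epsilon$ into the section $\sigma$, and thus $\Theta\epsilon$ into $\Omega$. By (4.6) it is an isomorphism when every species satisfies the bound. We have proved the following.

> **Duality.** Let $K$ be any invertible symmetric rational matrix with $n_-$ negative eigenvalues, and let the genus and the vacuum angles be arbitrary. If $Q_I,F_I\ge0$ and $Q_I+F_I\ge g$ for all $I$, then contraction with $\Omega$ is an isomorphism
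> $$\mathcal H^i(K;Q,F)^*\xrightarrow{\ \sim\ }\mathcal H^{\,gn_--i}(K^{-1};F,Q) \tag{5.6}$$
> for every $i$.

The duality also matches operators. For $z_0\in\Sigma$, the annihilation operator $\psi_I(z_0)$ sets one coordinate of kind $I$ equal to $z_0$. It lowers $Q_I$ by one. The flux insertion $\mu_I(z_0)$ multiplies by the section $s(z_0;\,\cdot\,)$, which vanishes when a particle of kind $I$ is at $z_0$. It raises $F_I$ by one. Both shift the vacuum angles.

Let $a\in\mathbf J$ be the image of $z_0$ in the $I$-th factor, and let $t_a$ be translation by $a$. Setting $z^I_1=z_0$ in (5.2) splits off the factor $s(z_0;w)$ from $\sigma$ and translates the first argument of $\Theta$ by $a$. The translated class is the class (3.3) of the bundle $t_a^*\mathcal V$. Therefore, up to normalization,

$$
(\psi_I(z_0)\otimes1)\,\Omega=(1\otimes\mu_I(z_0))\,\tilde\Omega, \tag{5.7}
$$

where $\tilde\Omega$ is the kernel for $t_a^*\mathcal V$ with $Q_I$ lowered by one. Setting $w_1^I=z_0$ gives the same relation with the two theories interchanged. The correspondence is

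| Theory $K$ | Theory $K^{-1}$ |
|---|---|
| particle number $Q_I$ | flux $Q_I$ |
| flux $F_I$ | particle number $F_I$ |
| vacuum bundle $\mathcal V$ | vacuum bundle $\mathcal V'$ |
| $\psi_I(z_0)$ | transpose of $\mu_I(z_0)$ |
| $\mu_I(z_0)$ | transpose of $\psi_I(z_0)$ |

## 6. The Hilbert space

Suppose first that $K$ is positive definite and $Q_I+F_I\ge g$. Then $\nu=0$, and there is no cohomology in negative degree. Hence (5.6) implies

$$
\mathcal H^i(K;Q,F)=\mathcal H^i(K^{-1};F,Q)=0\qquad(i>0). \tag{6.1}
$$

The number of states is thus an Euler characteristic. By (4.4) and (4.6) with $Q$ and $F$ interchanged, $G_{Q,F}=\mathrm{Sym}^FE_Q^\vee$. The Picard complex has $\mathrm{ch}\,E_Q=Q+1-g-\theta$ [15], so that the $k$-th Adams operation on $E_Q^\vee$ has character $Q+1-g+k\theta$. Writing $[y^F]$ for the coefficient of $y^F$, we find

$$
\mathrm{ch}\,G_{Q,F}=[y^F]\,(1-y)^{g-1-Q}e^{\theta y/(1-y)}
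=\sum_j\binom{Q+F-g}{F-j}\frac{\theta^j}{j!}
=[y^F]\,(1+y)^{Q+F-g}e^{y\theta}.
$$

The Riemann-Roch theorem on $\mathbf J$, with (2.4) and (2.5), now gives

$$
\dim\mathcal H^0(K;Q,F)=[y_1^{F_1}\cdots y_M^{F_M}]\ \prod_I(1+y_I)^{Q_I+F_I-g}\,
\big\{r\det(K^{-1}+Y)\big\}^g, \tag{6.2}
$$

where $Y=\mathrm{diag}(y_I)$. For integer $K$ on a torus, linearity of the determinant in its columns reduces this to

$$
\dim\mathcal H^0=\prod_I\frac{(Q_I+F_I-1)!}{Q_I!\,F_I!}\ \det\big(Q_I\delta_{IJ}+K_{IJ}F_J\big). \tag{6.3}
$$

At $Q=0$ we recover the degeneracy $\det K$ of [3].

When $K$ has non-negative integer entries, $\mathcal V'$ is a line bundle. The space $\mathcal H^0(K^{-1};F,Q)$ is then that of Halperin states with $F_I$ particles and $Q_I$ unpinned quasi-holes in layer $I$. Its dimension was computed in [6, 7] under the hypotheses stated there, while (6.1) requires only $K>0$.

The duality also describes the states themselves. Evaluations at points span the dual of a space of sections. Therefore the components of $\Omega(z,\,\cdot\,)$, which are the states with quasi-holes pinned at $z$, span the whole Halperin space. The only linear relations among them are those obeyed by all zero-energy wave functions of the anyons.

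Next we show that the bound is sharp. Take $M=1$, $K=k$ a positive integer, and $Q+F<g$. By (2.5), the Euler characteristic of the theory $K$ is a polynomial in $k$ in which $k^g$ has coefficient

$$
\chi\big(X_Q,\mathcal O(F)\big)=\binom{Q+F-g}{Q}\ne0 .
$$

Here we have used (4.4). The Euler characteristic of the theory $K^{-1}$ is a polynomial of degree at most $\dim X_F=F<g$. So (5.6) fails for all large $k$. Taking $K=k\cdot1$, we see that it fails for some $K$ whenever one species violates the bound.

The failure is measured exactly by (4.7). Let $M=1$ and $K\ne1$. The bundle $\mathcal V'\otimes\det E_F$ has first Chern class $(K-1)\theta$ per unit rank. By Section 3 its transform is a vacuum bundle of the theory $1-K$, placed in degree $\nu'=0$ for $K>1$ and $\nu'=g$ for $K<1$. We use (5.5) and the identity

$$
H^i(\Phi_+\mathcal A\otimes\mathcal B)=H^i(\mathcal A\otimes\Phi_+\mathcal B), \tag{6.4}
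$$

which follows from the projection formula. This gives a long exact sequence

$$
\cdots\to\mathcal H^{\nu-i}(K;Q,F)^*\xrightarrow{\ \Omega\ }\mathcal H^i(K^{-1};F,Q)
\to\mathcal H^{\,i+g-F-\nu'}(1-K;m,F)\to\cdots \tag{6.5}
$$

Below the bound the duality thus becomes a relation among three theories, with $Q+F+m=g-1$.

Completeness of the quasi-hole states can survive below the bound. For general $M$, let $N$ be the set of species with $Q_I+F_I<g$, and let $1_N$ be the diagonal projection onto them. Suppose that $K-1_N$ is positive definite.

The cone of $\hat{\mathbf G}^\vee\to\mathbf G'$ is built by extensions from complexes $\mathcal C_A$, one for each non-empty $A\subset N$. The complex $\mathcal C_A$ has the factor (4.7) for $I\in A$ and the factor $\hat G_{Q_I,F_I}^{\,\vee}$ for $I\notin A$. By Grothendieck duality,

$$
\hat G_{Q,F}^{\,\vee}=\Phi_+\big(R(-u)_*\,\omega_{X_Q}(-F)\big)[Q],
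$$

where $\omega_{X_Q}$ is the canonical bundle. Since $K-1_A>0$, the transform of $\mathcal V'\otimes\bigotimes_{I\in A}\det E_{F_I}$ is a vector bundle in degree zero. By (6.4), $H^i(\mathcal C_A\otimes\mathcal V')$ is then the cohomology of a vector bundle in degree

$$
i+\sum_{I\notin A}Q_I+\sum_{I\in A}(g-F_I)
\quad\text{on a variety of dimension}\quad
\sum_{I\notin A}Q_I+\sum_{I\in A}m_I .
$$

As $m_I<g-F_I$, it vanishes for $i\ge0$. Hence contraction with $\Omega$ is still onto $\mathcal H^0(K^{-1};F,Q)$. In particular, if $K-1$ is positive definite, the pinned quasi-hole states are complete for all particle numbers in every genus.

## 7. Examples

On the torus $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with positive integer $K$, the kernel is elementary. Put $Z^I=\sum_iz_i^I$ and $Z'^I=\sum_jw_j^I$. For a suitable choice of vacuum angles,

$$
\Omega_c(z,w)=\vartheta\!\begin{bmatrix}K^{-1}c\\0\end{bmatrix}\!(KZ'+Z\,|\,K\tau)\ \prod_{I,i,j}\vartheta_1(z_i^I-w_j^I\,|\,\tau),
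\qquad c\in\mathbb Z^M/K\mathbb Z^M. \tag{7.1}
$$

The first factor is a non-zero element of (3.3). Moving $z_i^I$ around the two cycles multiplies $\Omega_c$ by $e^{2\pi i(K^{-1}c)_I}$ or shifts $c$ by the $I$-th unit vector, up to factors independent of $c$ and $w$. This is the Wilson line action of [3]. After multiplication by the Jastrow factors in $w$, (7.1) is the Keski-Vakkuri-Wen wave function [4] with quasi-holes at $z$.

We check three matrices from [3] at $Q=F=(1,1)$.

**Case 1.** $K=\begin{pmatrix}3&2\\2&3\end{pmatrix}$

Eq. (6.3) gives $\det(1+K)=12$ states of two anyons. The dual system has one particle in each layer, with six flux quanta. Of its $36$ product states, the double zero on the diagonal removes $12+12$, leaving $12$.

**Case 2.** $K=\begin{pmatrix}3&1\\1&3\end{pmatrix}$

There are $\det(1+K)=15$ anyon states. The dual system has five flux quanta and a simple zero on the diagonal, giving $25-10=15$.

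**Case 3.** $K=\begin{pmatrix}0&2\\2&0\end{pmatrix}$

Here $r=4$ and $n_-=1$. The bundle $\mathcal E$ has the positive curvature matrix $1+K^{-1}$, and $4\det(1+K^{-1})=3$ sections. The dual line bundle has curvature matrix $1+K$, with determinant $-3$. Its three states lie in $\mathcal H^1$, as (5.6) requires.

## 8. Effective theory

In the second matter coupling of [3] there is a single field, with charge vector $t=(1,\dots,1)$. The argument below holds for any integer $t$. Write

$$
\frac1{\kappa_{\rm eff}}=t^tK^{-1}t=\frac qp
$$

in lowest terms, with $p>0$. The gauge fields enter the Hamiltonian only through this statistics and the Wilson lines $\bar W_k=W(t\otimes c_k)$, where $c_1,\dots,c_{2g}$ is a basis of cycles. Equivalently, the vacuum bundle is the pull-back of $\mathcal V$ along $t:J\to\mathbf J$. Any decomposition of the representation of the $\bar W_k$ therefore decomposes the whole Hamiltonian, including excited states and arbitrary potentials.

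Let $h$ be the order of $t$ in $\mathbb Z^M/\Lambda$. Since $K^{-1}ht$ is an integer vector, $hq/p$ is an integer and $p$ divides $h$. The operators $\bar W_k^{\,p}$ commute with all $\bar W_l$, and their eigenvalues are the vacuum angles of the effective theory. Their $(h/p)$-th powers are scalars.

By (2.2), $W(\gamma)$ is traceless unless $\gamma\in\Gamma_0$. So every monomial in the $\bar W_k^{\,p}$ with exponents in the range $0,\dots,h/p-1$ is traceless, except the identity. Taking the traces of the spectral projections, we find that each of the $(h/p)^{2g}$ joint eigenspaces has dimension $r^g(p/h)^{2g}$. An irreducible representation of the effective theory has dimension $p^g$. Hence

$$
\text{theory } K\ =\ \bigoplus_{(h/p)^{2g}\text{ distinct angles}}\ \Big(\frac{rp}{h^2}\Big)^{g}\ \text{copies of the theory }\kappa_{\rm eff}. \tag{8.1}
$$

For $g\ge1$, one effective theory reproduces the theory $K$ completely if and only if $p=r$. This is the primary case of [5], and the case $h=p$ corresponds to the factorization of [21]. If $q\ne0$, the duality (5.6) applies to each summand, with dual coefficient $q/p$.

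In Case 1, $r=h=p=5$, and there is a single summand. In Case 2, $r=8$, $h=4$ and $p=2$. On a torus there are four effective theories with different angles, each occurring once. This refines the correspondence in [3], where $|a,b\rangle$ and $|a+2,b\rangle$ were assigned to the same effective state. Their sum and difference belong to different summands.

## 9. Conclusion

We have shown that the inversion of the Chern-Simons matrix is an exact duality of zero-energy states, for any number of fields and in any genus, above the sharp bound $Q_I+F_I\ge g$. It interchanges particles and fluxes, and its kernel is the quasi-hole wave function. The vacuum degeneracy on a torus is the case without particles of the formula (6.2), and the relation to the effective theory is given in general by (8.1).

The duality is an isomorphism of vector spaces compatible with the operators $\psi_I$ and $\mu_I$. We have not shown that it preserves the $L^2$ inner products, and it makes no statement about excited states. It would be interesting to know whether, for positive $K$, it becomes unitary after a local change of metric as the number of Halperin particles grows. This is closely tied to screening in the associated plasma.
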